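\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Betti numbers of Springer fibers in type $A$\\ are unimodal for almost all Jordan types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcounter{numpartie}
\newcounter{numparagraphe}[numpartie]
\renewcommand{\thenumparagraphe}{\arabic{numpartie}.\arabic{numparagraphe}}
\newcommand{\partie}[1]{\refstepcounter{numpartie}\subsection*{\thenumpartie. #1}}
\newcommand{\paragraphe}{\refstepcounter{numparagraphe}\paragraph{\,}\textit{\thenumparagraphe. }}
\newcommand{\preuve}{\medskip\noindent{\em Proof.} }
\newcommand{\cqfd}{\hfill$\square$}

\newcommand{\B}{{\mathcal F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mm}{\overline{m}}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Betti numbers of the Springer fiber over a nilpotent
$n\times n$ matrix form a unimodal sequence, for a proportion of Jordan
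types which tends to $1$ with $n$. Near their maximum they are strictly
log-concave and satisfy a Gaussian local limit theorem.
\end{abstract}

\partie{Introduction}

\paragraphe
The Springer fiber $\B_u$ of a nilpotent endomorphism $u$ of $\mathbb{C}^n$
is the projective variety of complete flags preserved by $u$.
It has no cohomology in odd degree. Put $d=\dim\B_u$ and
$b_j=\dim H^{2j}(\B_u,\mathbb{Q})$.
This article concerns the question whether $b_0,\dots,b_d$ is {\em unimodal},
that is, weakly increasing up to some index and weakly decreasing afterwards.

For a smooth projective variety this would follow from the hard Lefschetz theorem.
But $\B_u$ is usually reducible and its Betti numbers are far from symmetric.
The weak form of hard Lefschetz which remains valid \cite[Theorem 1.4.1]{HRV}
gives monotonicity only in the first half of the sequence.

\paragraphe
Fresse \cite{Fresse} showed that $b_{d-m}$ counts row-standard tableaux with $m$ inversions.
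Fresse, Mansour and Melnikov \cite{FMM} then proved unimodality for the Jordan types
$(a,b)$, $(a,b,1)$, $(a,1^b)$ and $(2^2,1^b)$.
Precup and Tymoczko \cite[Question 7.1]{PT} list the two-row and two-column cases
as known and ask about three rows.
The families treated in these works contain $O(n)$ of the partitions of $n$.

More generally, Hausel and Rodriguez Villegas \cite[\S 4]{HRV} observed unimodality
and limit shapes for the even Betti numbers of various large semiprojective
hyperk\"ahler varieties. This class includes the resolved Slodowy slices,
which retract onto Springer fibers.

\paragraphe\label{main}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_r)$ be the Jordan type of $u$,
and let $\nu_c$ be the number of parts equal to $c$. Set
\[
k=\max_c\nu_c,\qquad w=\max_c c\,\nu_c .
\]
Thus $w$ is the largest dimension occupied by the Jordan blocks of one size.
Put
\[
\beta(m)=\frac{b_{d-m}}{b_0+\dots+b_d},
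\]
and let $\mm$ and $\sigma^2$ be the mean and the variance of this distribution.

\paragraph{Theorem}{\em
There is an absolute constant $n_0$ with the following property.
Suppose that $n\geq n_0$ and
\begin{equation}\tag{H}
k\geq w^{0.96}.
\end{equation}
(a) The sequence $b_0,\dots,b_d$ is unimodal.\\
(b) For every integer $m$ with $|m-\mm|\leq w^{0.3}\sigma$, we have
$\beta(m)^2>\beta(m-1)\beta(m+1)$ and
\[
\beta(m)=\frac{1+o(1)}{\sigma\sqrt{2\pi}}
\exp\left(-(1+o(1))\frac{(m-\mm)^2}{2\sigma^2}\right).
\]
The terms $o(1)$ tend to $0$ as $n\to\infty$, uniformly in $\lambda$ and $m$.}

\medskip
Condition (H) is satisfied by a typical partition. More precisely:

\paragraph{Corollary}{\em
For all sufficiently large $n$, the conclusions of the theorem hold\\
(a) for all partitions of $n$ except a proportion at most $\exp(-n^{0.01}/10)$;\\
(b) for every $u$ with $\dim\ker u\geq 2n^{0.98}$.\\
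In particular, for fixed $s$, they hold for all but finitely many Jordan types with $u^s=0$.}

\medskip
For a typical partition, $d=n^{3/2+o(1)}$ and the largest Betti number occurs in
codimension $n^{1+o(1)}$ (see \ref{remarks}).

We do not settle unimodality for every Jordan type. Condition (H) excludes
large partitions in which no part is often repeated, in particular those with three rows.
We have not optimized the exponents or computed $n_0$.

\paragraphe
The proof starts from the fact that Fresse's inversion number is a sum of
contributions of pairs of rows, and that the rows of a random tableau can be
sampled independently. This allows us to treat the Poincar\'e polynomial as the
partition function of a gas with pair interactions.
We obtain a zero-free neighborhood of $1$ by the polymer expansion of Gruber and
Kunz \cite{GK} and Penrose's tree identity \cite{Penrose}, in the minimal spanning
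tree form used in \cite{PY}. Passing from such a neighborhood to a local limit
theorem is a familiar method (compare \cite{LPRS}).

A limit theorem does not compare consecutive Betti numbers far from the maximum.
For that we use Fresse's decomposition of the Poincar\'e polynomial into
symmetric log-concave summands, one for each standard tableau.
A summand has the wrong slope at $m$ only if its center lies beyond $m$.
Using the Loomis--Whitney inequality, we show that these summands are outweighed
by those whose center lies just short of $m$.

\paragraphe
Part 2 sets up the random model, and part 3 locates the zeros of the Poincar\'e
polynomial. Neither uses (H). Part 4 proves Theorem \ref{main}(b).
Part 5 proves Theorem \ref{main}(a) and the corollary.

Throughout, $C$ denotes a positive absolute constant which may change from line to line.
We write $[p]_x=1+x+\dots+x^{p-1}$ and $[p]_x!=[1]_x\cdots[p]_x$, and we put
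\[
L=3w(1+\log w).
\]
The inequalities $\nu_c\leq w/c$ give
\[
\lambda_1\leq w\leq n\leq w^2,\qquad r\leq L/3 .
\]
In particular $n$ is large if and only if $w$ is large.

\partie{Inversions and meetings of rows}

\paragraphe\label{recall}
A tableau of shape $\lambda$ with entries $1,\dots,n$ is {\em row-standard} if its
rows are increasing. Two entries $a<a'$ of one column form an {\em inversion} in
either of two situations: both have a right neighbor, and that of $a$ is the greater;
or one of them ends its row, and $a$ lies lower than $a'$.
Sorting the columns of a row-standard tableau $\tau$ produces a standard tableau
$\mathrm{st}(\tau)$.

Let $T$ be standard, with the entry $a$ in column $c$. We write $p_a$ for the number
of rows of length $c$ in the subtableau with entries $1,\dots,a$.
Put $\chi_\lambda(x)=\sum_m b_{d-m}x^m$.
We use three results of \cite[Corollary 1.3, Propositions 4.2 and 4.5]{Fresse}.
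\begin{enumerate}
\item[(F1)] $\chi_\lambda(x)$ is the generating function of the row-standard tableaux
of shape $\lambda$ by number of inversions.
\item[(F2)] The tableaux with $\mathrm{st}(\tau)=T$ contribute $\prod_{a=1}^n[p_a]_x$ to it.
\item[(F3)] $\chi_\lambda(x)=\sum[p]_x\,\chi_{\lambda^-}(x)$. The sum runs over the
corners of $\lambda$, the partition $\lambda^-$ is obtained by removing the corner,
and $p$ is the number of rows of $\lambda$ with the same length as the row of the corner.
\end{enumerate}

\paragraphe\label{model}
Choose $n$ independent uniform points of $(0,1)$ and assign $\lambda_i$ of them to row $i$.
Let $\omega_i=(t_{i,1}<\dots<t_{i,\lambda_i})$ be the points of row $i$ in increasing order.
The random variables $\omega_1,\dots,\omega_r$ are independent.
Replacing each point by its rank among all $n$ points gives a uniformly distributed
row-standard tableau $\tau$. Let $X$ be its number of inversions and let $T=\mathrm{st}(\tau)$.
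By (F1), the law of $X$ is $\beta$.

Set $t_{i,\lambda_i+1}=1+i$. The entries of column $c$ in rows $i\neq j$ form an
inversion exactly when one of the intervals
\[
[t_{i,c},t_{i,c+1}],\qquad [t_{j,c},t_{j,c+1}]
\]
contains the other. (If either row ends in column $c$, then the lower one does,
and its interval has the greater right endpoint.) Hence
\[
X=\sum_{i<j}X_{ij},
\]
where $X_{ij}=X_{ji}$ depends only on $\omega_i$ and $\omega_j$.
For a set $S$ of rows, let $X_S$ be the sum of the $X_{ij}$ over the pairs in $S$.
It is distributed as the inversion number for the partition formed by these rows.

Let $N_i(t)$ be the number of points of $\omega_i$ in $[0,t]$.
We say that rows $i$ and $j$ {\em meet at level} $c\geq1$ if $N_i(t)=N_j(t)=c$ for some
$t\in[0,1]$. Let $Y_{ij}$ be the number of levels at which they meet, and let
$Y=\sum_{i<j}Y_{ij}$. Two nested intervals give a meeting, so
\[
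X_{ij}\leq Y_{ij}.
\]

\paragraphe\label{conditional}
If $t_{i,c}$ has rank $a$, then $p_a=\#\{j:N_j(t_{i,c})=c\}$.
Thus $p_a-1$ meetings begin at time $t_{i,c}$, and $Y$ depends only on $T$.
We introduce two further functions of $T$:
\[
Y=\sum_a(p_a-1),\qquad V=\sum_a(p_a^2-1),\qquad h=\max_a p_a .
\]
Put $g_T(m)=\Prob(X=m\mid T)$. By (F2), this is the law of a sum of independent
variables, uniform on the sets $\{0,\dots,p_a-1\}$.
It is therefore log-concave with support $\{0,\dots,Y\}$, symmetric about $Y/2$,
and of variance $V/12$.

\paragraph{Lemma}{\em
We have $h\geq k$, and each of $1,\dots,h$ occurs among the $p_a$.
Consequently $\chi_\lambda(x)/[k]_x!$ is a polynomial with nonnegative coefficients.
If $k\geq2$, then for every $T$
\[
\binom k2\leq Y<w^4,\qquad
\max\left(\frac{h^3}{3},\frac{Y^2}{w^2}\right)\leq V\leq w^6 .
\]}

\preuve
For $c\geq1$, the function $t\mapsto\#\{j:N_j(t)=c\}$ goes from $0$ to $\nu_c$ by steps $\pm1$.
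The $p_a$ are the values of these functions just after their upward steps.
This proves the first assertion, and the second follows from (F2).
Next, $Y\geq\binom h2$ and $V\geq\sum_{p\leq h}(p^2-1)\geq h^3/3$.
The Cauchy--Schwarz inequality gives $V\geq\sum_a(p_a-1)^2\geq Y^2/n$.
The upper bounds follow from $p_a\leq n\leq w^2$.
\cqfd

\paragraphe\label{meetings}
The next lemma bounds the number of meetings of one row.
It is important that (a) and (b) hold for every position of that row.

\paragraph{Lemma}{\em For every row $i$ we have\\
(a) $\sum_{j\neq i}\E(Y_{ij}\mid\omega_i)\leq L$;\\
(b) $\E(Y_{ij}\mid\omega_i)\leq C\sqrt w$ for each $j\neq i$;\\
(c) $\sum_{j\neq i}Y_{ij}\leq L+3\sqrt{wY}$.}

\preuve
The number $Y_{ij}$ counts the completed excursions of $N_i-N_j$ away from $0$.
A negative excursion ends with a jump of $N_i$, and a positive excursion begins with one.
At most one excursion begins at level $0$. Hence
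\begin{equation}\label{excursions}
Y_{ij}\leq1+\sum_{c=1}^{\lambda_i}\mathbf{1}_{\{N_j(t_{i,c})=c\}}
+\sum_{c=1}^{\lambda_i-1}\mathbf{1}_{\{N_j(t_{i,c+1})=c\}} .
\end{equation}

For fixed $t\in(0,1)$ and $c\geq1$, the bound $\nu_l\leq w/l$ gives
\begin{align*}
\sum_j\Prob(N_j(t)=c)&=\sum_{l\geq c}\nu_l\binom lc t^c(1-t)^{l-c}\\
&\leq\frac wc\sum_{l\geq c}\binom{l-1}{c-1}t^c(1-t)^{l-c}=\frac wc .
\end{align*}
By (\ref{excursions}) and independence, the sum in (a) is at most
$r+2\sum_{c\leq w}w/c\leq L$.

For $0<c<l$, Stirling's formula gives
$\binom lc t^c(1-t)^{l-c}\leq C(c^{-1/2}+(l-c)^{-1/2})$ for all $t\in[0,1]$.
Inserting this in (\ref{excursions}), with $l=\lambda_j\leq w$, proves (b).

Finally let $M_c=\max_t\#\{j:N_j(t)=c\}$. We have $\sum_{c\geq1}\binom{M_c}2\leq Y$,
so $\sum_{c=1}^wM_c\leq w+\sqrt{2wY}$ by Cauchy--Schwarz.
By (\ref{excursions}), the sum in (c) is at most $r+2\sum_{c=1}^wM_c\leq L+3\sqrt{wY}$.
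\cqfd

\medskip
We have $\mm=\E Y/2$ and $\sigma^2\geq\E V/12$. So for $k\geq2$ the last two lemmas give
\begin{equation}\label{moments}
\frac{k(k-1)}4\leq\mm\leq L^2,\qquad \sigma^2\geq\frac{k^3}{36}.
\end{equation}

\partie{Zeros of the Poincar\'e polynomial}

\paragraphe\label{stability}
In this part we assume only that $w\geq4$.
We first bound an exponential moment, uniformly over all sets of rows.

\paragraph{Lemma}{\em For every set $S$ of rows, $\E\exp\left(X_S/(2w)\right)\leq w^{3\#S}$.}

\preuve
We use only the inequalities $\nu_c\leq w/c$, which survive the deletion of rows.
So we may take for $S$ the set of all rows. Put
\[
x=e^{1/(2w)},\qquad z_i=\max_{j\geq i}x^{j-i}\lambda_j .
\]
Then $z_i\geq xz_{i+1}$. For $j\geq i$ we have
\[
j-i\leq\sum_{c=\lambda_j}^{\lambda_i}\frac wc\leq2w\log\frac{\lambda_i+1}{\lambda_j},
\]
and therefore $\lambda_i\leq z_i\leq\lambda_i+1$.

We claim that every partition $\kappa$ with at most $r$ parts satisfies
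\[
\chi_\kappa(x)\prod_i z_i^{\kappa_i}\leq(z_1+\dots+z_r)^{|\kappa|}.
\]
Suppose that row $i$ is the last of a group of $p$ equal rows of $\kappa$.
Then $[p]_xz_i\leq z_i+z_{i-1}+\dots+z_{i-p+1}$.
Different corners give disjoint groups, so the claim follows from (F3) by induction on $|\kappa|$.
Taking $\kappa=\lambda$, we obtain
\[
\chi_\lambda(x)\prod_i\lambda_i^{\lambda_i}\leq(n+r)^n\leq e^rn^n .
\]

On the other hand $\chi_\lambda(1)=n!/\prod_i\lambda_i!$.
So $\chi_\lambda(1)\prod_i\lambda_i^{\lambda_i}$ is the largest of the at most $(n+1)^r$
terms in the multinomial expansion of $(\lambda_1+\dots+\lambda_r)^n=n^n$.
It follows that $\E x^X\leq(e(n+1))^r\leq w^{3r}$.
\cqfd

\paragraphe\label{zerofree}
Put $\rho=1/(1000L)$.

\paragraph{Proposition}{\em
There is a holomorphic function $K$ on the disc $|z|<\rho$ such that
\[
\frac{\chi_\lambda(e^z)}{\chi_\lambda(1)}=e^{K(z)},\qquad K(0)=0,\qquad |K(z)|\leq L .
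\]}

\preuve
Fix $|z|<\rho$ and put $f_{ij}=e^{zX_{ij}}-1$. For a set $S$ of at least two rows, define
\[
\zeta(S)=\E\sum_G\ \prod_{\{i,j\}\in G}f_{ij},
\]
where $G$ runs over the connected graphs with vertex set $S$.
For a set $\Lambda$ of rows put $Z_\Lambda=\E e^{zX_\Lambda}$.
Expand $\prod(1+f_{ij})$ as a sum over graphs, and single out the connected component of
a vertex $i\in\Lambda$. As the rows are independent, this gives
\begin{equation}\label{polymer}
Z_\Lambda=Z_{\Lambda\setminus\{i\}}
+\sum_{i\in S\subset\Lambda,\ \#S\geq2}\zeta(S)Z_{\Lambda\setminus S}.
\end{equation}
The main step is to show that, for every $i$,
\begin{equation}\label{small}
\sum_{S\ni i,\ \#S\geq2}2^{\#S-1}|\zeta(S)|\leq\frac12 .
\end{equation}

Order the pairs of rows totally. For a tree $\Gamma$ on $S$, let $\Gamma^*$ be the set of
pairs in $S$ which are greater than every edge of the path joining their endpoints in $\Gamma$.
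The connected graphs with minimal spanning tree $\Gamma$ are the unions of $\Gamma$ with a
subset of $\Gamma^*$. Their total contribution to $\zeta(S)$ is
$\E\left(\prod_\Gamma f_{ij}\prod_{\Gamma^*}(1+f_{ij})\right)$.
Since $|e^s-1|\leq|s|e^{|s|}$, we get
\begin{equation}\label{trees}
|\zeta(S)|\leq\sum_\Gamma\E\Big(e^{\rho X_S}\prod_{\{j,l\}\in\Gamma}\rho X_{jl}\Big).
\end{equation}

We sum this over the sets $S\ni i$ of a given size $v$.
Each tree that occurs arises from one of at most $4^{v-1}$ rooted plane trees,
by labeling the root with $i$ and the other vertices with distinct rows.
Fix the plane tree and a leaf other than the root.
The row attached to this leaf appears in only one factor $X_{jl}$.
By Lemma \ref{meetings}(a), integrating over that row and summing over its label
replaces the factor by at most $L$. Removing the leaves one by one, we find
\[
\sum_{S\ni i,\ \#S=v}\ \sum_\Gamma\E\prod_{\{j,l\}\in\Gamma}\rho X_{jl}\leq(4\rho L)^{v-1}.
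\]
Thus the events $\{\rho X_S\leq v\}$ contribute at most $e^v(4\rho L)^{v-1}$ in total.

On the event $\{\rho X_S>v\}$, the integrand in (\ref{trees}) is at most
\[
e^{2\rho X_S}\leq e^{X_S/(2w)}\exp\left(-v\Big(\frac1{2w\rho}-2\Big)\right)
\leq e^{X_S/(2w)}\,w^{-1500v}.
\]
There are at most $(4r)^{v-1}\leq w^{3v}$ pairs $(S,\Gamma)$.
By Lemma \ref{stability}, these events contribute at most $w^{-1000v}$ in total.
So the left side of (\ref{small}) is at most
\[
\sum_{v\geq2}\left(e\Big(\frac{8e}{1000}\Big)^{v-1}+2^{v-1}w^{-1000v}\right)<\frac12 .
\]

We now show by induction on $\#\Lambda$ that $Z_\Lambda\neq0$ and
$|Z_\Lambda/Z_{\Lambda\setminus\{i\}}-1|\leq1/2$ for all $i\in\Lambda$.
The induction hypothesis gives
$|Z_{\Lambda\setminus S}|\leq2^{\#S-1}|Z_{\Lambda\setminus\{i\}}|$ in (\ref{polymer}),
and (\ref{small}) completes the step.

Finally, take for $K$ the sum of the principal logarithms of the $r$ ratios
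$Z_{\{1,\dots,i\}}/Z_{\{1,\dots,i-1\}}$. Then $|K|\leq r\log2\leq L$.
\cqfd

\medskip
We have $K'(0)=\mm$ and $K''(0)=\sigma^2$. Cauchy's inequalities give
\begin{equation}\label{cauchy}
\sigma^2\leq CL^3,\qquad |K'''(z)|\leq CL^4\quad\mbox{for }|z|\leq\rho/2 .
\end{equation}

\partie{Betti numbers near the maximum}

\paragraphe\label{factorial}
Outside the disc of Proposition \ref{zerofree} we use the factor $[k]_x!$ and the
following standard estimate. Write $\psi_p(\xi)=\sin(p\xi/2)/(p\sin(\xi/2))$.

\paragraph{Lemma}{\em
Let $l\geq2$, and let $\theta,\xi$ be real with $|\theta|\leq1/l$ and $|\xi|\leq\pi$. Then
\[
\frac{\left|[l]_{e^{\theta+\ii\xi}}!\right|}{[l]_{e^\theta}!}
\leq\exp\left(-\min(l^3\xi^2,l)/C\right).
\]}

\preuve
Let $2\leq p\leq l$. The probabilities $\pi_a=e^{a\theta}/[p]_{e^\theta}$, for $0\leq a<p$,
are at least $1/(ep)$. Hence
\begin{align*}
1-\Big|\sum_a\pi_ae^{\ii a\xi}\Big|^2&=\sum_{a,a'}\pi_a\pi_{a'}\big(1-\cos((a-a')\xi)\big)\\
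&\geq e^{-2}\left(1-\psi_p(\xi)^2\right)\geq\min(p^2\xi^2,1)/C .
\end{align*}
Multiply the resulting bounds over $l/2<p\leq l$, and bound the other factors by $1$.
\cqfd

\paragraphe\label{central}
From here to the end of \ref{conclusion}, we assume that (H) holds and that $w$ is
sufficiently large. Put
\[
\theta_0=\frac{k^3}{L^4\log w},\qquad
\xi_0=\frac{\log w}{k^{3/2}},\qquad
\Delta=\frac{\theta_0\sigma^2}4 .
\]
Then $\theta_0\leq\min(\rho/4,1/k)$. Since $k^{9/2}\geq w^{4.32}$, we have $\xi_0\leq\theta_0$,
and (\ref{moments}) gives $\Delta\geq w^{0.3}\sigma$.
By (\ref{moments}) and (\ref{cauchy}),
\begin{equation}\label{second}
K''(z)=(1+o(1))\sigma^2\qquad\mbox{uniformly for }|z|\leq2\theta_0 .
\end{equation}

\paragraph{Proposition}{\em
The two conclusions of Theorem \ref{main}(b) hold for every integer $m$ with $|m-\mm|\leq2\Delta$.}

\preuve
By (\ref{second}) there is a real $\theta$ with $|\theta|\leq\theta_0$ and $K'(\theta)=m$.
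It satisfies
\begin{equation}\label{legendre}
m-\mm=(1+o(1))\sigma^2\theta,\qquad
K(\theta)-m\theta=-(1+o(1))\frac{\sigma^2\theta^2}2 .
\end{equation}
Consider the probability distribution $\pi_j=e^{(m+j)\theta-K(\theta)}\beta(m+j)$
and its Fourier transform $\Phi(\xi)=\sum_j\pi_je^{\ii j\xi}$.
For $|\xi|\leq\xi_0$, formula (\ref{second}) gives
\[
\Phi(\xi)=\exp\big(K(\theta+\ii\xi)-K(\theta)-\ii m\xi\big)
=\exp\left(-(1+o(1))\frac{\sigma^2\xi^2}2\right).
\]
For $\xi_0\leq|\xi|\leq\pi$, Lemmas \ref{conditional} and \ref{factorial} give
$|\Phi(\xi)|\leq\exp(-(\log w)^2/C)$, which is $o(\sigma^{-3})$ by (\ref{cauchy}).
As $\sigma\xi_0\to\infty$, Fourier inversion and dominated convergence yield
\begin{align*}
\pi_0&=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi(\xi)\,d\xi=\frac{1+o(1)}{\sigma\sqrt{2\pi}},\\
2\pi_0-\pi_1-\pi_{-1}&=\frac1{\pi}\int_{-\pi}^{\pi}(1-\cos\xi)\Phi(\xi)\,d\xi
=\frac{1+o(1)}{\sigma^3\sqrt{2\pi}} .
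\end{align*}
The first formula and (\ref{legendre}) give the estimate for $\beta(m)$.
The second gives $\pi_0>(\pi_1+\pi_{-1})/2\geq\sqrt{\pi_1\pi_{-1}}$,
which is the required strict log-concavity.
\cqfd

\paragraphe
We also need a bound for the tails. Let $s\geq\Delta$ and $\theta=\theta_0/4$.
By (\ref{second}), $K(\pm\theta)\mp\mm\theta\leq\frac35\sigma^2\theta^2\leq\frac35\theta s$.
Markov's inequality applied to $e^{\pm\theta X}$ then gives
\begin{equation}\label{tails}
\Prob(X\geq\mm+s)\leq e^{-\theta_0s/10},\qquad
\Prob(X\leq\mm-s)\leq e^{-\theta_0s/10}.
\end{equation}

\partie{Unimodality}

\paragraphe\label{slope}
We have $\beta(m)=\E\,g_T(m)$. We begin with a lower bound for the slope of a single $g_T$.

\paragraph{Lemma}{\em
Fix $T$, and let $0<y\leq V^{2/3}/100$. If $m$ is an integer with $0\leq m-Y/2\leq y$, then
\[
g_T(m)-g_T(m+1)\geq w^{-15}\exp(-230\,y^2/V).
\]
If $0\leq Y/2-m\leq y$, the same bound holds for $g_T(m)-g_T(m-1)$.}

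\preuve
By symmetry it is enough to treat the first case. All probabilities here are conditional on $T$.

We first bound $g_T(m)$. The variable $X-Y/2$ is distributed as a sum of independent
centered uniform variables $U_a$, of variances $(p_a^2-1)/12$.
Let $J=\lceil96y^2/V\rceil$. Since $V\geq h^3/3$ is large, we have
$J\leq V^{1/3}/5\leq V/(2h^2)$.
So we can choose greedily $J$ disjoint sets of indices, on each of which the sum of the
$p_a^2-1$ lies between $V/(2J)$ and $V/J$.

Let $U$ be the sum of the $U_a$ over one of these sets.
It is symmetric, and $\E U^2\geq V/(24J)$.
Uniform variables have nonpositive fourth cumulant, so $\E U^4\leq3(\E U^2)^2$.
The Paley--Zygmund inequality gives $\Prob(U^2\geq\E U^2/4)\geq3/16$, whence
\[
\Prob\left(U\geq\sqrt{V/(96J)}\right)\geq3/32 .
\]
The remaining $U_a$ have a nonnegative sum with probability at least $1/2$.
As $J\sqrt{V/(96J)}\geq y$, we obtain $\Prob(X\geq m)\geq\frac12(3/32)^J$.
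The function $g_T$ is weakly decreasing from $m$ on, and its support has at most $w^4$ elements.
Therefore
\begin{equation}\label{height}
g_T(m)\geq w^{-5}\exp(-230\,y^2/V).
\end{equation}

Next let $m_0=\lceil Y/2\rceil=Y/2+\epsilon$, with $\epsilon\in\{0,1/2\}$, and let
$\psi=\prod_a\psi_{p_a}$ be the characteristic function of $X-Y/2$. Then
\[
g_T(m_0)-g_T(m_0+1)=\frac1\pi\int_{-\pi}^{\pi}\psi(\xi)\sin(\xi/2)
\sin\big((\epsilon+1/2)\xi\big)\,d\xi .
\]
The integrand is nonnegative for $|\xi|\leq2\pi/h$.
For $|\xi|\leq V^{-1/2}$ it is at least $\xi^2/C$, because $\psi(\xi)\geq1-V\xi^2/24$.
For $2\pi/h\leq|\xi|\leq\pi$, Lemmas \ref{conditional} and \ref{factorial} give
$|\psi(\xi)|\leq e^{-k/C}$. Since $V\leq w^6$, it follows that
\[
g_T(m_0)-g_T(m_0+1)\geq V^{-3/2}/C-2e^{-k/C}\geq w^{-10}.
\]
Hence $g_T(m_0+1)\leq(1-w^{-10})g_T(m_0)$.
By log-concavity the same inequality holds at $m\geq m_0$.
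Together with (\ref{height}), this proves the lemma.
\cqfd

\paragraphe\label{colors}
We shall divide the rows into groups and forget one group at a time.
The following lemma provides balanced groups.

\paragraph{Lemma}{\em
Let $2\leq q\leq w^2$ be an integer and let $A$ be an event.
Let $D_1,\dots,D_r\geq0$ and $B>0$ be random variables such that, on $A$,
\[
\sum_iD_i\leq B,\qquad \max_iD_i\leq\frac{2B}{q(\log w)^2}.
\]
Then there is a nonrandom partition $G_1,\dots,G_q$ of the set of rows, with empty parts
allowed, such that the event
\[
A'=A\cap\Big\{\sum_{i\in G_l}D_i\leq\frac{2B}q\ \mbox{ for }l=1,\dots,q\Big\}
\]
has probability at least $\Prob(A)/2$.}

\preuve
Fix a point of $A$, and assign the rows to the $q$ groups independently and uniformly.
The sum of the $D_i$ over one group has mean at most $B/q$.
By Chernoff's bound, it exceeds $2B/q$ with probability at most $\exp(-(\log w)^2/6)$.
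So all $q$ inequalities hold for at least half of the assignments.
Averaging over $A$ gives one assignment with the required property.
\cqfd

\medskip
We combine this with the Loomis--Whitney inequality \cite{LW}, in its form for product
probability spaces \cite{Finner}: if each event $A_l$ depends only on the rows outside $G_l$,
then $\Prob(A_1\cap\dots\cap A_q)^{q-1}\leq\prod_l\Prob(A_l)$.
In particular, if all the $A_l$ contain $A'$, then
\begin{equation}\label{LW}
\max_l\Prob(A_l)\geq\left(\Prob(A)/2\right)^{1-1/q}.
\end{equation}

\paragraphe\label{enlarge}
Fix an integer $m\in[0,d]$ with $|m-\mm|\geq\Delta$.
We define numbers $q,y$ and events $A\subset A^+$. If $m>\mm$, put
\[
q=\left\lfloor\frac{\sqrt{m/w}}{(\log w)^2}\right\rfloor,\quad y=\frac{4m}q,\quad
A=\{Y>2m\},\quad A^+=\{Y\geq2m-2y\}.
\]
If $m<\mm$, put
\[
q=\left\lfloor\frac{\sqrt w}{(\log w)^2}\right\rfloor,\quad y=\frac{2L^2}q,\quad
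A=\{Y<2m\},\quad A^+=\{Y\leq2m+2y\}.
\]
By (H), (\ref{moments}) and $d\leq w^4$, we have $8\leq q\leq w^2$ in both cases.
The event $A$ says that the center of $g_T$ lies beyond $m$, as seen from $\mm$.

\paragraph{Proposition}{\em We have $\Prob(A^+)\geq\frac12\left(\Prob(A)/2\right)^{1-1/q}$.}

\preuve
Given a partition $G_1,\dots,G_q$, let $Y^{(l)}$ be the number of meetings between rows
outside $G_l$.

Suppose that $m>\mm$. Take $D_i=\sum_{j\neq i}Y_{ij}$ and $B=2Y$.
Since $Y\geq\binom k2$, we have $L\leq\sqrt{wY}$.
So Lemma \ref{meetings}(c) gives, on $A$,
\[
D_i\leq4\sqrt{wY}\leq\frac{2B}{q(\log w)^2},
\]
and Lemma \ref{colors} applies. On $A'$ we have $Y^{(l)}\geq(1-4/q)Y\geq2m-2y$ for all $l$.
Thus the events $A_l=\{Y^{(l)}\geq2m-2y\}$ contain $A'$.
They are contained in $A^+$, and (\ref{LW}) gives the result.

Suppose now that $m<\mm$. Take $B=L^2$ and
\[
D_j=\sum_{i\neq j}\big(\E(Y_{ij}\mid\omega_i)+\E Y_{ij}\big).
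\]
By Lemma \ref{meetings}(a) and (b), we have $\sum_jD_j\leq2rL\leq B$ and
$D_j\leq CL\sqrt w\leq2L^2/\sqrt w$. So Lemma \ref{colors} applies again.
Let $R_l$ be the conditional expectation of $Y-Y^{(l)}$ given the rows outside $G_l$.
By independence, $R_l\leq\sum_{j\in G_l}D_j$. Hence the events
\[
A_l=\{Y^{(l)}<2m\ \mbox{ and }\ R_l\leq y\}
\]
contain $A'$, and $A_l$ depends only on the rows outside $G_l$.
Fix these rows so that $A_l$ holds. By Markov's inequality, we then have
$Y-Y^{(l)}\leq2y$ with conditional probability at least $1/2$.
Thus $\Prob(A^+)\geq\Prob(A_l)/2$ for every $l$, and we conclude by (\ref{LW}).
\cqfd

\paragraphe\label{conclusion}
{\em Proof of Theorem \ref{main}.}
Part (b) follows from Proposition \ref{central}. For (a), keep the notation of \ref{enlarge}.
Let $m'=m+1$ if $m>\mm$, and $m'=m-1$ if $m<\mm$. We claim that
\begin{equation}\label{monotone}
\beta(m)\geq\beta(m').
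\end{equation}

Outside $A$ we have $g_T(m)\geq g_T(m')$. So we may assume that $\alpha=\Prob(A)$ is positive.
Put
\[
\gamma=\frac{\theta_0|m-\mm|}{10q},\qquad V_0=\max\left(\frac{k^3}3,\frac{m^2}{w^2}\right).
\]
On $A$, the symmetry of $g_T$ shows that $X$ lies beyond $m$ with conditional probability
at least $1/2$. Hence (\ref{tails}) gives $\alpha/2\leq e^{-q\gamma}$.
By Proposition \ref{enlarge},
\begin{equation}\label{window}
\Prob(A^+\setminus A)\geq\alpha\left(e^\gamma/4-1\right).
\end{equation}
On $A^+\setminus A$ we have $|m-Y/2|\leq y$ and $Y\geq m$,
so $V\geq V_0$ by Lemma \ref{conditional}. We now check that
\begin{equation}\label{needed}
y\leq\frac{V_0^{2/3}}{100},\qquad \gamma\geq\frac{230\,y^2}{V_0}+16\log w .
\end{equation}
In this verification, $\lesssim$ and $\gtrsim$ denote inequalities up to a factor $(\log w)^C$.

Suppose that $m\leq2L^2$. By (\ref{moments}), this includes the case $m<\mm$.
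Then $q\lesssim w^{1/2}$ and $y\lesssim w^{3/2}$, whereas $V_0^{2/3}\gtrsim k^2\geq w^{1.92}$.
Moreover
\[
\frac{y^2}{V_0}\lesssim\frac{w^3}{k^3}\leq w^{0.12},\qquad
\gamma\gtrsim\frac{\theta_0^2\,k^3}{w^{1/2}}\gtrsim\frac{k^9}{w^{8.5}}\geq w^{0.14}.
\]

Suppose that $m>2L^2$. Then $m-\mm\geq m/2$ and $y\lesssim w^{1/2}\sqrt m$.
We bound $V_0$ from below by weighted geometric means of its two terms:
\[
V_0^{2/3}\gtrsim(k^3)^{5/12}\Big(\frac{m^2}{w^2}\Big)^{1/4}\geq w^{0.7}\sqrt m,\qquad
V_0\gtrsim(k^3)^{3/4}\Big(\frac{m^2}{w^2}\Big)^{1/4}\geq w^{1.66}\sqrt m .
\]
Consequently
\[
\frac{y^2}{V_0}\lesssim w^{-0.66}\sqrt m,\qquad
\gamma\gtrsim\theta_0\sqrt{wm}\gtrsim w^{-0.62}\sqrt m\geq w^{0.38}.
\]

So (\ref{needed}) holds in both cases, and Lemma \ref{slope} applies on $A^+\setminus A$.
On $A$ we use the trivial bound $g_T(m)-g_T(m')\geq-1$. With (\ref{window}), this gives
\[
\beta(m)-\beta(m')\geq w^{-15}e^{-230y^2/V_0}\,\frac{\alpha e^\gamma}8-\alpha
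\geq\alpha\left(\frac w8-1\right)>0,
\]
which proves (\ref{monotone}).

Thus $\beta$ is weakly increasing up to $\lfloor\mm-\Delta\rfloor$ and weakly decreasing
from $\lceil\mm+\Delta\rceil$ on. On the interval between these two integers it is positive
and log-concave, by Proposition \ref{central}. Hence it is unimodal.
\cqfd

\paragraphe\label{typical}
{\em Proof of Corollary \ref{main}.}
(a) We use Fristedt's model of random partitions \cite{Fristedt}.
Let $x=\exp(-\pi/\sqrt{6n})$, and let $\nu_1,\nu_2,\dots$ be independent with
$\Prob(\nu_c\geq a)=x^{ca}$ for all integers $a\geq0$.
The event $\sum_cc\,\nu_c=n$ has probability asymptotic to $(96n^3)^{-1/4}$.
Conditionally on this event, the $\nu_c$ are the multiplicities of a uniform partition of $n$.

Fix $0<\epsilon<1/2$ and let $n$ be large.
For each $c\leq n$ we have $\Prob(c\,\nu_c>n^{1/2+\epsilon})\leq\exp(-n^\epsilon)$.
For each $c\leq n^\epsilon/10$ we have $\Prob(\nu_c<n^{1/2-\epsilon})\leq1/4$.
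Therefore the inequalities
\begin{equation}\label{kw}
n^{1/2-\epsilon}\leq k\leq w\leq n^{1/2+\epsilon}
\end{equation}
fail for a proportion of the partitions of $n$ which is at most
\[
Cn^{3/4}\left(ne^{-n^\epsilon}+4^{-\lfloor n^\epsilon/10\rfloor}\right)\leq e^{-n^\epsilon/10}.
\]
For $\epsilon=0.01$, the inequalities (\ref{kw}) imply (H), since $0.96\cdot0.51<0.49$.

(b) We have $r=\dim\ker u$, and at least $r/2$ parts of $\lambda$ are at most $2n/r$.
Hence $k\geq r^2/(4n)\geq n^{0.96}\geq w^{0.96}$.
The last assertion follows because $u^s=0$ implies $r\geq n/s$.
\cqfd

\paragraphe\label{remarks}
{\em Remarks.}
(a) Under (H), the maximum of $\beta$ is attained at $\mm+o(\sigma)$.
For almost all partitions, (\ref{moments}), (\ref{cauchy}) and (\ref{kw}) give
$\mm=n^{1+o(1)}$ and $\sigma=n^{3/4+o(1)}$.
If $\mu_1,\mu_2,\dots$ are the column lengths of $\lambda$, then $d=\sum_c\binom{\mu_c}2$
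lies between $(n^2/w-n)/2$ and $nr$. So $d=n^{3/2+o(1)}$, and the Betti numbers of a typical
Springer fiber increase through all but a vanishing fraction of the degrees.

(b) To prove unimodality for all large $n$, with no condition on the shape, would be to prove
it for all $n$. Indeed, add to a fixed $\lambda$ a first row of length $N\to\infty$.
With probability tending to $1$, the first $\lambda_1+1$ points of the new row precede all
points of the other rows, and the new row takes part in no inversion.
So the distribution $\beta$ of the enlarged partition converges to that of $\lambda$,
and a limit of unimodal sequences is unimodal.

\end{document}
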